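\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\U}{\mathbb{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Indivisibility of countable Urysohn spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delhomm\'e, Laflamme, Pouzet and Sauer proved that the countable Urysohn space $\U_V$ is divisible if its spectrum $V$ is unbounded or dense in an initial interval. Sauer proved that it is indivisible if $V$ is finite. We decide the question for every closed countable spectrum, and more generally for every quasi-closed one. The space is indivisible if and only if, away from $0$, it has finitely many spheres up to isometry and its spectrum is locally ultrametric. The second condition does not follow from the first.

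Both conditions are necessary for every spectrum. For sufficiency the closure hypothesis cannot be dropped: we give a divisible Urysohn space which satisfies both and has only three spheres.
\end{abstract}

\section{Introduction and basic notions}

A metric space is {\em indivisible} if, whenever its points are coloured red and blue, it contains an isometric copy of itself in one colour. Otherwise it is {\em divisible}. Answering a question of Hjorth, Delhomm\'e, Laflamme, Pouzet and Sauer \cite{DLPS} showed that the bounded rational Urysohn space is divisible, and began the study of the spectra whose Urysohn space is indivisible. We will strengthen their necessary conditions to conditions which, for closed spectra, are also sufficient.

\subsection{Urysohn spaces}

A triple of non-negative reals is a {\em triangle} if each is at most the sum of the other two. Throughout, $V\subseteq\R_+$ is countable, $0\in V$, the set $V^+:=V\setminus\{0\}$ is non-empty, and $V$ satisfies the {\em four-values condition}: if $(a,b,e)$ and $(a',b',e)$ are triangles in $V$, then so are $(a,a',e')$ and $(b,b',e')$ for some $e'\in V$.

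By \cite{DLPS} there is then a countable homogeneous metric space $\U_V=(U,d)$ with spectrum (set of distances) $V$ which embeds every countable metric space with distances in $V$. Every finite extension, with distances in $V$, of a finite $F\subseteq U$ embeds into $U$ over $F$. We use this without comment, also inside copies of $\U_V$. A map $\varphi$ from a subset of $U$ to $V$ is {\em Kat\v etov} if $(\varphi(y),\varphi(y'),d(y,y'))$ is always a triangle. A point $x$ {\em realizes} $\varphi$ if $d(x,\cdot)$ extends $\varphi$.

A sphere of radius $s\in V^+$ is isometric to $\U_{V\cap[0,2s]}$, see \cite{DLPS}. So the first of the following conditions counts spheres.
\begin{itemize}
\item[(S)] For every $r\in V^+$ there are only finitely many sets $V\cap[0,2s]$ with $s\in V$ and $s\geq r$.
\item[(T)] For every $r>0$ there is $\eta>0$ such that, for all $a,b,c,e\in V$ with $b\geq r$ and $e\leq\eta$,
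\[ |a-b|\leq e\ \text{ and }\ |b-c|\leq e\quad\Longrightarrow\quad |a-c|\leq e. \]
\end{itemize}
Condition (S) fails if $V$ is unbounded or dense in an initial interval. Condition (T) is automatic if $\inf V^+>0$.

\begin{defin}
The set $V$ is {\em quasi-closed} if, for all $a,b\in V$ and $c\in\{a+b,|a-b|,a/2\}$, the numbers $\sup(V\cap[0,c))$ and $\inf(V\cap(c,\infty))$ belong to $V$ whenever the sets concerned are non-empty.
\end{defin}

Closed sets are quasi-closed, and so is $\mathbb Q\cap[0,1]$. On a quasi-closed set we have the operations
\[ a\oplus b:=\max (V\cap[0,a+b]),\qquad a\ominus b:=\min (V\cap[|a-b|,\infty)). \]
The second is the distance $d_V$ of \cite{DLPS}. A closed set satisfies the four-values condition if and only if $\oplus$ is associative \cite[Theorem 3.1]{Sosc}.

\subsection{Indivisibility of Urysohn spaces}

The closest earlier results are the following.

\noindent$\bullet$ $\U_V$ is divisible if $V$ is unbounded or dense in an initial interval. It is indivisible if $V^+\subseteq[a,2a]$ for some $a$. The indivisible homogeneous countable ultrametric spaces are classified. All of this is in \cite{DLPS}.

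\noindent$\bullet$ $\U_V$ is indivisible for $V=\{0,1,\dots,n\}$, by Nguyen Van Th\'e and Sauer \cite{NS}, and for every finite $V$, by Sauer \cite{Sfin}. Liao \cite{Liao} records the latter as the best result known on the problem.

\noindent$\bullet$ The bounded uncountable complete Urysohn spaces are approximately indivisible \cite{NS,Sosc}.

We prove the following.

\begin{thm}\label{main}
\begin{enumerate}
\item If $\U_V$ is indivisible, then $V$ satisfies {\rm (S)} and {\rm (T)}.
\item If $V$ is quasi-closed and satisfies {\rm (S)} and {\rm (T)}, then $\U_V$ is indivisible.
\item There is a set $V$ satisfying {\rm (S)} and {\rm (T)} for which $\U_V$ is divisible.
\end{enumerate}
\end{thm}

\begin{cor}
Let $V$ be closed. Then $\U_V$ is indivisible if and only if the following hold:
\begin{enumerate}
\item $V$ is bounded;
\item for no $t>0$ are $t$ and $2t$ accumulation points of $V$ from the same side;
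\item every point of $V^+$ has a neighbourhood in $V$ on which $d_V$ is an ultrametric.
\end{enumerate}
\end{cor}

\begin{proof}
Let $V$ be compact. Condition (S) fails exactly when there is a strictly monotone sequence of radii with a positive limit and with pairwise non-isometric spheres. This is the negation of 2. Condition (T) gives 3 on small neighbourhoods, and 3 gives (T) by compactness.
\end{proof}

\begin{example}\label{ex}
Let $A:=\{0\}\cup\{5^{-n},2\cdot5^{-n}:n\geq1\}$ and $V:=A\cup(1+A)$. On $A$ the operation $\oplus$ is the maximum, except that $5^{-n}\oplus5^{-n}=2\cdot5^{-n}$. For $a,b\in A$ we have $(1+a)\oplus b=1+(a\oplus b)$ and $(1+a)\oplus(1+b)=\max V$. Hence $\oplus$ is associative on the closed sets $A$ and $V$. Both satisfy (S), and $A$ satisfies (T). But the triples $1,\,1+5^{-n},\,1+2\cdot5^{-n}$ violate (T) in $V$. So $\U_A$ is indivisible and $\U_V$ is divisible. If the numbers $2\cdot5^{-n}$ are left out of $A$, both spaces are indivisible.
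\end{example}

It is asked in \cite{DLPS} whether indivisibility forces $V\cap[0,\frac12\sup V]$ to be dually well-founded. This fails for $V=\{0,2,5\}\cup\{2-\frac1n:n\geq1\}$. By Theorem~\ref{main}, what is dually well-founded is the chain of spheres, which is finite or of type $\omega^*$.

Parts 1 and 3 of Theorem~\ref{main} are proved in Section~\ref{s2}, and part 2 in Sections~\ref{s3} and~\ref{s4}. We do not obtain a criterion for the spectra which satisfy (S) and (T) but are not quasi-closed.

\section{Divisibility of Urysohn spaces}\label{s2}

Fix an enumeration $u_0,u_1,\dots$ of $U$, and call $n$ the {\em index} of $u_n$. Balls are closed, and $Y$ denotes a copy of $\U_V$ in $U$.

\subsection{Spheres}

\begin{lem}\label{up}
Suppose $0<r_0<r_1<\cdots$ lie in $V$, and there are $e_n\in V\cap(2r_{n-1},2r_n]$ for all $n\geq1$. Then $\U_V$ is divisible.
\end{lem}

\begin{proof}
Let $n(y)$ be the least $n$ such that $d(y,u_i)\leq r_n$ for some $i\leq n$. Colour $y$ by the parity of $n(y)$. Let $x\in Y$ and let $n$ exceed its index. Take $n+1$ points of $Y$ at distance $r_n$ from $x$ and $e_n$ from each other. Each of the balls of radius $r_{n-1}$ around $u_0,\dots,u_{n-1}$ contains at most one of them. So one of them has $n(y)=n$, and $Y$ meets both colours.
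\end{proof}

For decreasing radii we compare indices with distances. Colourings which compare positions with labels are also used in \cite{HKTZ}. Let $\nu_y(s)$ be the least $n$ with $d(y,u_n)\leq s$.

\begin{lem}\label{iter}
Let $r_0>r_1>\cdots$ be reals with limit $t>0$. Suppose that for every copy $Y$ there is an integer $b_0$ with the following property. For every $m\geq1$ there are $y\in Y$ and integers $0=a_0\leq b_0<a_1\leq b_1<\dots<a_m\leq b_m$ such that $a_m\leq\nu_y(t)\leq b_m$ and
\[ \nu_y(r_{a_{i+1}})\geq a_i,\qquad \nu_y(r_{b_{i+1}})\leq b_i\qquad(i<m). \]
Then $\U_V$ is divisible.
\end{lem}

\begin{proof}
For $y\in U$ put $n_0:=\nu_y(t)$ and $n_{k+1}:=\nu_y(r_{n_k})$. The map $n\mapsto\nu_y(r_n)$ is non-decreasing and bounded by $n_0$, so $n_0\geq n_1\geq\cdots$. Let $\lambda(y)$ be the number of distinct terms, and colour $y$ by the parity of $\lfloor\sqrt{\lambda(y)}\rfloor$. For $y$ as in the hypothesis, $n_k\in[a_{m-k},b_{m-k}]$ for all $k\leq m$. Hence $m+1\leq\lambda(y)\leq m+1+b_0$. Since $m$ is arbitrary, $Y$ meets both colours.
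\end{proof}

\begin{thm}\label{necS}
If {\rm (S)} fails, then $\U_V$ is divisible.
\end{thm}

\begin{proof}
By Lemma~\ref{up} we may assume that there are $s\in V^+$, a strictly decreasing sequence $(r_n)$ in $V$ with limit $t\geq s$, and numbers $e_n\in V\cap(2r_{n+1},2r_n]$. Passing to a subsequence, assume $r_0\leq t+s$ and $2r_1\leq r_0+t$. We verify the hypothesis of Lemma~\ref{iter}.

Fix $x_\emptyset\in Y$, of index $b_0$. Given $m$, we build a finite tree of sequences of length at most $m$, together with points $x_\sigma\in Y$. At step $i\geq1$, give every sequence of length $i-1$ exactly $b_{i-1}+2$ successors. Choose the new points so that, for $\sigma\neq\tau$, the distance $d(x_\sigma,x_\tau)$ is $r_0$ if $\sigma,\tau$ are comparable and $e_1$ otherwise. Put $a_i:=b_{i-1}+1$, and let $b_i\geq a_i$ bound the indices of the new points. After step $m$, add for each leaf $\sigma$ a point $y_\sigma$ with
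\[ d(y_\sigma,x_\sigma)=s,\qquad d(y_\sigma,x_{\sigma\restriction i})=r_{b_{i+1}}\quad(i<m), \]
and at distance $e_1$ from all other $x_\tau$. Put $d(y_\sigma,y_\tau):=e_{b_i}$, where $i$ is least with $\sigma{\restriction}i\neq\tau{\restriction}i$.

We check that this is a metric. Apart from the distances $d(y_\sigma,x_\sigma)$, every distance is {\em short}, in $(t,t+s]$, or {\em long}, in $(2t,2r_1]\subseteq(2t,2t+s]$. The distances from a third point to $y_\sigma$ and to $x_\sigma$ are both short or both long. So only triples with two short sides and one long side need attention. If one of the short sides is $r_0$, use $r_0+t\geq2r_1$. Otherwise the short sides join some $x_\rho$, with $\rho$ of length $i$, to points $y_\sigma,y_\tau$ with $\sigma,\tau$ extending $\rho$. Both then equal $r_{b_{i+1}}$, and the long side is at most $e_{b_{i+1}}\leq 2r_{b_{i+1}}$. Thus the $y_\sigma$ can be found in $Y$.

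Now choose a leaf $\sigma$ one term at a time. A ball of radius $r_{b_i+1}$ contains points $y_\tau$ above at most one successor of $\sigma{\restriction}(i-1)$. So we can choose $\sigma{\restriction}i$ such that no $y_\tau$ above it is within $r_{b_i+1}$ of any of $u_0,\dots,u_{b_{i-1}}$. The point $y_\sigma$ is as required.
\end{proof}

\subsection{A divisible space with three spheres}

\begin{proposition}\label{three}
Let $r_n:=10+\frac1{n+3}$ and
\[ V:=\{0,9,15,21,30\}\cup\{r_n,\ 30-r_n:n\in\omega\}. \]
Then $V$ satisfies the four-values condition, {\rm (S)} and {\rm (T)}, and $\U_V$ is divisible.
\end{proposition}

\begin{proof}
It suffices to check the four-values condition for positive $a,b,a',b'$. Every difference of two elements of $V^+$ which exceeds $15$ lies in $V$, and every sum exceeds $15$. So $e':=\max\{15,|a-a'|,|b-b'|\}$ will do. The sets in (S) are $V\cap[0,15]$, $V\cap[0,20)$ and $V$, and (T) is automatic.

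We apply Lemma~\ref{iter} with $t=10$. Given $Y$, we construct increasing finite sets $F_i\subseteq Y$, points $x_i\in Y\setminus F_i$, a map $\varphi$ with values in $V$, and integers $a_i\leq b_i<a_{i+1}$ such that:
\begin{itemize}
\item[(i)] $x_i$ has index at most $b_i$, and $\varphi\geq r_{b_i}$ on $F_i$;
\item[(ii)] for every $v\in V\cap[9,11]$, the map $\varphi{\restriction}F_i$ extended by $x_i\mapsto v$ is Kat\v etov;
\item[(iii)] every $y$ realizing $\varphi{\restriction}F_i$ satisfies $d(y,u_n)>r_{a_{i+1}}$ for all $n<a_i$.
\end{itemize}
Start with $F_0=\emptyset$, $a_0=0$, a point $x_0\in Y$ of index $b_0$, and $a_1=b_0+1$.

Let $i\geq1$. Choose a set $X\subseteq Y$ of $a_i+1$ points, at distance $15$ from each other and from $x_{i-1}$, and at distance $\max\{\varphi(z),15\}$ from each $z\in F_{i-1}$. This is possible by (ii), because the maximum of a Kat\v etov map and a constant is Kat\v etov. Let $b_i\geq a_i$ bound the indices in $X$. Put $\rho:=r_{b_i}$, $\varphi(x_{i-1}):=\rho$ and $F:=F_{i-1}\cup\{x_{i-1}\}$.

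For each $x\in X$ choose $w_x\in Y$ at distance $21$ from $x$, at distance $15$ from the rest of $X$, and at distance $30-\rho$ from the points of $F$ and from the other $w_{x'}$. These distances lie in $[15,21]$, so they violate no triangle inequality. For each $n<a_i$ choose, if possible, $x(n)\in X$ with $d(u_n,w_{x(n)})\geq21$. Let $x_i\in X$ differ from all the $x(n)$. Put $F_i:=F\cup\{w_x:x\in X\}$, $\varphi(w_{x_i}):=30$, and $\varphi(w_x):=\rho$ for $x\neq x_i$.

Then (i) is clear. For $h\in[\rho,30]$ and $v\in[9,11]$ the triples
\[ (30,h,30-\rho),\ (\rho,h,30-\rho),\ (v,h,\max\{h,15\}),\ (v,30,21),\ (v,\rho,15) \]
are triangles, which gives (ii). Let $y$ realize $\varphi{\restriction}F_i$ and let $n<a_i$. If $x(n)$ is defined, then $d(y,u_n)\geq21-\rho>10$. If not, then $d(u_n,w_{x_i})<20$, since $V\cap[20,21)=\emptyset$. In that case $d(y,u_n)\geq30-d(u_n,w_{x_i})>10$. These lower bounds do not depend on $y$, so (iii) holds for a large $a_{i+1}>b_i$.

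Given $m$, let $y\in Y$ realize $\varphi{\restriction}F_m$ extended by $x_m\mapsto9$. It satisfies the hypothesis of Lemma~\ref{iter}.
\end{proof}

\subsection{Small distances}

A {\em $\delta$-chain}, in $U$ or in $V\subseteq\R$, is a finite sequence whose consecutive terms are within $\delta$ of each other. The classes of points joined by $\delta$-chains are the {\em $\delta$-components}.

\begin{lem}\label{gap}
Assume {\rm (S)} and $\inf V^+=0$. For every $\eta>0$ there is $\delta\in V^+$ such that all $\delta$-components of $U$ and of $V$ have diameter less than $\eta$.
\end{lem}

\begin{proof}
By (S) there are $0<\alpha<\beta<\eta$ with $V\cap(\alpha,\beta)=\emptyset$. Take $\delta<\beta-\alpha$. Along a $\delta$-chain in $U$ the distance to the first point cannot cross this gap, so it stays at most $\alpha$. A $\delta$-chain $(v_i)$ in $V$ lifts to a $\delta$-chain $(y_i)$ in $U$, with $d(x,y_i)=v_i$ for a fixed $x$ and $d(y_i,y_{i+1})=\min\{\delta,\max\{v_i,v_{i+1}\}\}$. So its ends differ by at most $\alpha$.
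\end{proof}

\begin{thm}\label{necT}
If {\rm (T)} fails, then $\U_V$ is divisible.
\end{thm}

\begin{proof}
By Theorem~\ref{necS} we may assume (S), so $V$ is bounded. There are $t>0$ and quadruples $(a,b,c,e)$ in $V$, converging to $(t,t,t,0)$, with $|a-b|,|b-c|\leq e<|a-c|$. Call them {\em bad}. In a bad quadruple $e>0$ and $a,b,c$ are distinct.

Fix $\delta\in V^+$ such that the $\delta$-components of $U$ have diameter less than $t/2$. In particular $\delta<t/2$. Let $N:=V\cap[t-\delta/2,t+\delta/2]$, an infinite set. Let $L(y)$ be the least index of a point in the $\delta$-component of $y$. The colour of $y$ will be decided by a tournament among the indices $i<L:=L(y)$, read off from the numbers $v_i:=d(y,u_i)$.

{\em The data for $L$.} A {\em message} consists of a colour and a partial map $h$ from $\{0,\dots,L-1\}$ to ordered pairs of distinct indices below $L$. Code the finitely many messages by distinct elements of $N$. Choose $\varepsilon_L\in V^+$, $\varepsilon_L\leq\delta$, such that the codes lie in distinct $\varepsilon_L$-components of $V$.

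For $i=L-1,\dots,0$ in turn, choose a bad quadruple $(a_i,b_i,c_i,e_i)$ with $e_i\leq\varepsilon_{i+1}$ and with $a_i,b_i,c_i$ within $\varepsilon_{i+1}/2$ of $t$. Then, by Lemma~\ref{gap}, choose $\varepsilon_i\in V^+$, $\varepsilon_i\leq\varepsilon_{i+1}$, such that the $\varepsilon_i$-components $A_i,B_i,C_i$ of $a_i,b_i,c_i$ are distinct, and every element of $A_i$ is more than $e_i$ away from every element of $C_i$.

{\em The tournament.} The index $i$ {\em sends} the message whose code lies in the $\varepsilon_L$-component of $v_i$, if there is one. We write $h_i$ for the map in this message. The rounds are $i=L-1,\dots,0$, and at first there is no champion. In round $i$ nothing happens unless $h_i(i)$ is defined, say $h_i(i)=(p,p')$. In that case $i$ becomes the champion if there is no champion yet, or if the champion $k$ has $h_k(i)$ undefined. Otherwise let $h_k(i)=(q,q')$.
\begin{itemize}
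\item If the two pairs share an index, let $s$ be the least one. Then $i$ replaces $k$ if and only if $v_s\in A_i$.
\item If they are disjoint, put $w:=(v_q,v_{q'})$ and
\[ \Pi_0:=A_i\times A_i,\quad \Pi_1:=B_i\times A_i,\quad \Pi_2:=C_i\times B_i,\quad \Pi_3:=C_i\times C_i. \]
Then $i$ replaces $k$ if and only if $w\notin\Pi_0\cup\dots\cup\Pi_3$, or $v_p\in A_i$ and $w\notin\Pi_0$, or $v_p\in C_i$ and $w\notin\Pi_3$.
\end{itemize}
The colour of $y$ is the colour sent by the last champion, or red if there is none.

{\em Every copy $Y$ meets both colours.} Fix $r\in N$ and $u_j\in Y$. Extend $\{u_j\}$ by $2(j+1)$ {\em helpers} to an equilateral set $X\subseteq Y$ of side $r$. There are infinitely many points of $Y$ at distance $r$ from each other and from all of $X$. They lie in distinct $\delta$-components. So for one of them, $y$, the number $L=L(y)$ exceeds all indices in $X$.

We now move $y$ inside $Y$. Let $\varepsilon\in V^+$ with $\varepsilon\leq\delta$. Since $N\subseteq(3t/4,5t/4)$, a step of length $\varepsilon$ can change the distances from $y$ to $X$ in any way which keeps them in $N$ and changes each by at most $\varepsilon$. Such a step preserves $L$ and changes every $v_i$ by at most $\varepsilon$.

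Take a message with any prescribed colour whose map assigns disjoint pairs of indices of helpers to $0,\dots,j$. By a step of length $\delta$, make $v_j$ its code and put the distances to all helpers within $\varepsilon_0/2$ of $t$. We then make $j$ win the rounds $i=j,\dots,0$ successively. For round $i$ we use steps of length at most $\varepsilon_{i+1}$, and among the distances to $X$ we change only those to the pair $h_j(i)$. Such steps alter neither the messages nor the results of earlier rounds. If the two pairs in round $i$ share an index, one step takes $v_s$ to $a_i$ or to $c_i$, as needed. Suppose that they are disjoint.

If $j$ is the challenger, move $v_p$ to $a_i$, and then by steps of length $e_i$ to $b_i$ and $c_i$. If $j$ lost at all three points, $w$ would pass from $\Pi_0$ through some $\Pi_n$ to $\Pi_3$. But one such step cannot join $\Pi_0$ to $\Pi_2\cup\Pi_3$, nor $\Pi_0\cup\Pi_1$ to $\Pi_3$.

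If $j$ is the champion, move $w$ to $(a_i,a_i)$, and then by steps of length $e_i$ to $(b_i,a_i)$, $(c_i,b_i)$ and $(c_i,c_i)$. If $j$ lost at all four points, $v_p$ would start in $C_i$, stay in $A_i\cup C_i$ and end in $A_i$. This too is impossible.

In each case we stop at a point where $j$ wins. In the end $y$ has the prescribed colour.
\end{proof}

\section{Words and ultrafilters}\label{s3}

From now on $V$ is quasi-closed and satisfies (S), and a red and blue colouring of $U$ is fixed. For a colour $\kappa$, the other colour is $\bar\kappa$.

\subsection{A distance on words}

\begin{lem}\label{ineq}
For $a,b,c\in V$ we have $a\ominus c\leq(a\ominus b)\oplus(b\ominus c)$ and $a\oplus c\leq(a\oplus b)+(b\ominus c)$.
\end{lem}

\begin{proof}
Take $y,y',y''$ at distances $a,b,c$ from a common point, with $d(y',y'')=b\ominus c$. For the first inequality arrange that $d(y,y')=a\ominus b$, and for the second that $d(y,y'')=a\oplus c$. Then apply the triangle inequality.
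\end{proof}

A {\em letter} is either an element $a$ of $V$, called {\em unowned}, or a pair $(a,\kappa)$ with $a\in V^+$, said to be {\em owned} by the colour $\kappa$. In both cases $a$ is its {\em value}. Words are finite, and $W$ is the countable set of words containing the letter $0$. For $X\in W$ let $X_i$ be the value of its $i$-th letter, with $X_i=0$ beyond its end. Put
\[ D(X,Y):=\min_i\ \max\Bigl\{X_i\oplus Y_i,\ \max_{h\leq i}\,(X_h\ominus Y_h)\Bigr\}\in V. \]
This is a $V$-valued form of the pseudometric of Bice, de Rancourt, Hubi\v cka and Kone\v cn\'y \cite[Section 4]{BRHK}, whose work builds on Hubi\v cka's coding of points by words \cite{Hub}.

\begin{lem}\label{D}
$D$ is a pseudometric on $W$. If $e\in V$, $X_n=0$ and $(X_i,Y_i,e)$ is a triangle for all $i\leq n$, then $D(X,Y)=e$.
\end{lem}

\begin{proof}
In the second assertion $Y_n=e$. The terms of the minimum with $i<n$ are at least $X_i\oplus Y_i\geq e$. Those with $i>n$ are at least $X_n\ominus Y_n=e$. The term with $i=n$ equals $e$. This proves the second assertion, and in particular $D(X,X)=0$.

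Suppose $D(X,Y)$ is attained at $i$ and $D(Y,Z)$ at $i'$, say with $i\leq i'$. Then $Y_h\ominus Z_h\leq D(Y,Z)$ for all $h\leq i$. By Lemma~\ref{ineq} the $i$-th term for $(X,Z)$ is at most $D(X,Y)+D(Y,Z)$.
\end{proof}

Fix a distance-preserving map from $(W,D)$ to $U$, and give each word in $W$ the colour of its image. Enumerate $U$ as $x_0,x_1,\dots$. To prove part 2 of Theorem~\ref{main} it suffices to find words $X^{(n)}\in W$, all of one colour, with
\begin{equation}\label{goal}
D(X^{(m)},X^{(n)})=d(x_m,x_n)\qquad(m<n).
\end{equation}

\subsection{Substitutions}

By (S), the numbers $r\oplus r$ with $r\in V^+$ form a finite or infinite sequence $D_0>D_1>\cdots$. The {\em levels} $V_n:=\{r\in V^+:r\oplus r=D_n\}$ are intervals of $V$. We write $\ell(r):=n$ for $r\in V_n$, and $\ell(0):=\infty$. So smaller distances have larger levels. The level of a letter is that of its value.

\begin{lem}\label{g}
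For every level $n$ there is a map $g_n:V\to V$ with $\ell(g_n(a))\leq\ell(a)$ for all $a$, and with the following property. Let $x\in U$ and $Z:=\{y:\ell(d(x,y))\geq n\}$. Let $\varphi(y)\in V_n$ be arbitrary for $y\in Z$, and let $\varphi(y):=g_n(d(x,y))$ for $y\notin Z$. Then $(\varphi(y),\varphi(y'),d(y,y'))$ is a triangle, unless $y,y'\in Z$ and $|\varphi(y)-\varphi(y')|>d(y,y')$.
\end{lem}

\begin{proof}
By quasi-closedness $\mu:=\min V_n=\min(V\cap[D_n/2,\infty))$ exists. Also $R:=\{r:\ell(r)\geq n\}$, which is $V$ or $V\cap[0,D_{n-1}/2)$, has its supremum $s$ in $V$. Let $h(a)$ be the infimum of the distances from $Z$ to a point $y$ with $d(x,y)=a$. If $a\in R$, then $h(a)=0$. If $a\notin R$, then $h(a)=a\ominus s$ when $s\in R$, and $h(a)=\inf(V\cap(a-s,\infty))$ when $s\notin R$. So $h(a)\in V$. Put $g_n(a):=\mu\oplus h(a)$ and $\gamma(y):=g_n(d(x,y))$.

We show that $\gamma$ is Kat\v etov. It is $1$-Lipschitz by Lemma~\ref{ineq}. Any $z,z'\in Z$ satisfy $d(z,z')\leq D_n\leq2\mu$, so some point is at distance $\mu$ from both. Hence
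\[ d(y,y')\leq(\mu\oplus d(y,z))+(\mu\oplus d(y',z')). \]
It remains to see that $\inf_{z\in Z}\mu\oplus d(y,z)\leq\gamma(y)$. Put $a:=d(x,y)$. The inequality is clear if one of the numbers $\mu\oplus d(y,z)$ is at most $\mu+h(a)$. Otherwise they approach $\mu+h(a)$ from above. Then $\mu+h(a)\in V$ by quasi-closedness, and it equals $\gamma(y)$.

Two points at distance $a$ from $x$ and $a\oplus a$ from each other give $a\oplus a\leq2g_n(a)$. Thus $\ell(g_n(a))\leq\ell(a)$. In particular, outside $Z$ the values of $\gamma$ exceed all elements of $V_n$, while $\gamma=\mu$ on $Z$. So raising the values on $Z$ within $V_n$ can violate no inequality other than the one excepted.
\end{proof}

Let $S_n$ be the monoid of words in owned letters of level at most $n$. Let $S_n^0$ be the monoid in which the letter $0$ is also allowed. Ultrafilters on these monoids are multiplied as follows: $A\in pq$ if $zz'\in A$ for $p$-almost all $z$ and, given $z$, for $q$-almost all $z'$. For idempotents, $q\leq p$ means $pq=qp=q$. We use three standard facts \cite{HS}:
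\begin{itemize}
\item every idempotent has a minimal idempotent below it;
\item a minimal idempotent contains every two-sided ideal of the monoid;
\item homomorphisms of monoids induce homomorphisms on ultrafilters.
\end{itemize}
Choose minimal idempotents $p_n$ on $S_n$ with $p_0\geq p_1\geq\cdots$, and minimal idempotents $q_n\leq p_n$ on $S_n^0$. Then $q_n$-almost every word contains $0$.

Given a colour $\kappa$ and $a\in V^+$, define a substitution $\sigma_a$ on $S^0_n$. It keeps the owned letters of level at most $\ell(a)$. It replaces an owned letter of level $h>\ell(a)$ by $(g_h(a),\bar\kappa)$, and the letter $0$ by $(a,\bar\kappa)$. Let $\sigma_0$ be the identity. We have
\begin{equation}\label{sub}
\sigma_a(p_n)=p_{\min\{n,\ell(a)\}},\qquad \sigma_a(q_n)=p_{\ell(a)}\ \text{ if }\ \ell(a)\leq n.
\end{equation}
Indeed, $\sigma_a$ is the identity on $S_n$ if $n\leq\ell(a)$. If $\ell(a)\leq n$, it retracts $S_n^0$ onto $S_{\ell(a)}$. The images of $p_n$ and $q_n$ are then idempotents below $p_{\ell(a)}$, which is minimal. This is the argument of the ultrafilter proof of the Hales--Jewett theorem, see \cite{BBH}.

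\subsection{The case of a least positive distance}

If $\inf V^+>0$, then this infimum belongs to $V$ by quasi-closedness. The next result settles this case and contains the theorem of \cite{Sfin}.

\begin{proposition}\label{discrete}
If $V^+$ has a least element $\delta$, then $\U_V$ is indivisible.
\end{proposition}

\begin{proof}
There is a last level $L$. Put $q:=q_L$. Divide each level into finitely many {\em cells} of diameter at most $\delta$. A {\em $\kappa$-change} of a word moves the values of the letters owned by $\kappa$ within their cells. Let $H_\kappa$ be the set of $X\in W\cap S_L^0$ such that every $\bar\kappa$-change of $X$ has a $\kappa$-change of colour $\kappa$. If $X\notin H_\red$, some blue change makes all red changes blue, so $X\in H_\blue$. Hence $H_\kappa\in q$ for some $\kappa$.

Let $G$ be the set of $u\in S_L$ such that $uz\in H_\kappa$ for $q$-almost all $z$. Both $G$ and $H_\kappa$ are invariant under changes, and the empty word is in $G$. Since $p_hq=q$, if $u\in G$ then $uz\in G$ for $p_h$-almost all $z$. We choose $z_0,z_1,\ldots\in S_L^0$ such that the words
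\[ f^n(y):=\sigma_{d(x_0,y)}(z_0)\cdots\sigma_{d(x_n,y)}(z_n) \]
satisfy $f^n(x_n)\in H_\kappa$ and $f^n(x_m)\in G$ for $m>n$. By \eqref{sub}, each of these requirements holds for $q$-almost all $z_n$. Only finitely many of them are distinct, since up to changes $\sigma_a(z)$ is determined by $z$ and the cells of $a,g_0(a),\dots,g_L(a)$. So $z_n$ exists.

Let $X^{(n)}$ be a $\kappa$-change of $f^n(x_n)$ of colour $\kappa$. Let $m<n$. At each position of $X^{(m)}$, the values of $X^{(m)}$ and $X^{(n)}$ form a triangle with $d(x_m,x_n)$. This is clear for positions coming from a letter $0$. For the others it follows from Lemma~\ref{g}, because cells have diameter at most $\delta\leq d(x_m,x_n)$. Lemma~\ref{D} gives \eqref{goal}.
\end{proof}

\section{Spectra accumulating at zero}\label{s4}

We now assume in addition that $\inf V^+=0$ and that (T) holds. Two things change. The words of nearby points can no longer be changed independently. Also, the word of one point constrains its neighbours at infinitely many levels at once. We first isolate a property of families of words which deals with both difficulties, and show that one colour has it. We then construct the copy.

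\subsection{Cells}

For $e\in V^+$ put $e^{(0)}:=e$ and $e^{(i+1)}:=e^{(i)}\oplus e^{(i)}$. By (S) this sequence stabilizes, at the least $m\geq e$ in $V$ with $m\oplus m=m$. Two points at distance $e^{(i)}$ are joined by an $e$-chain. So by Lemma~\ref{gap} the positive solutions of $m\oplus m=m$ form a sequence $\max V=m_0>m_1>\cdots$ tending to $0$.

The balls of radius $m_t$, called {\em $t$-balls}, partition $U$. Write $a\approx_t a'$ if $|a-a'|\leq m_t$. By Lemma~\ref{ineq} this is an equivalence relation on $V$. It has finitely many classes, and $a\oplus m_t$ is the largest element of the class of $a$. The elements of $V$ above $m_t$ form the union of the levels up to some $K(t)$. Put $I_t:=V\cap(m_{t+1},m_t]$.

\begin{lem}\label{cells}
For every $n$ and all large $t$, the level $V_n$ is a union of $\approx_t$-classes, and each of these classes has diameter at most $e$ for every $e\in I_t$.
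\end{lem}

\begin{proof}
If $a\approx_ta'$, then $a\oplus a$ and $a'\oplus a'$ differ by at most $2m_t$, by Lemma~\ref{ineq}. This gives the first assertion. Assume also $m_t\leq\eta$, where $\eta$ is given by (T) for $r=\min V_n$. Let $a\approx_ta'$ in $V_n$ and $e\in I_t$. For large $i$ we have $e^{(i)}=m_t\geq|a-a'|$. Suppose $|a-a'|\leq e^{(i+1)}$. Since $a>m_t$, both $(a,a',e^{(i+1)})$ and $(e^{(i)},e^{(i)},e^{(i+1)})$ are triangles. The four-values condition gives $b\in V$ within $e^{(i)}$ of both $a$ and $a'$. Then $b\in V_n$, and (T) gives $|a-a'|\leq e^{(i)}$. Descending, we get $|a-a'|\leq e$.
\end{proof}

Choose $\theta(0)<\theta(1)<\cdots$ such that the lemma holds for $n$ when $t\geq\theta(n)$. From now on $j,t\geq\theta(0)$. Let $k(t)$ be the largest $n$ with $\theta(n)\leq t$. Then $k(t)\leq K(t)$ and $k(t)\to\infty$. The {\em $t$-cell} of $a\in V_n$ is its $\approx_{\max\{t,\theta(n)\}}$-class. Thus every level is a finite union of $t$-cells, and the $(t+1)$-cells refine the $t$-cells. In the levels up to $k(t)$, the $t$-cells are the $\approx_t$-classes. Moreover,
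\begin{equation}\label{diam}
\text{every $t$-cell has diameter at most $e$, for all $e\in V$ with $e>m_{t+1}$.}
\end{equation}

A {\em $(\kappa,t)$-change} of a word moves the values of the letters owned by $\kappa$ within their $t$-cells. Write $u\sim_tu'$ if $u'$ arises from $u$ by a $(\red,t)$-change and a $(\blue,t)$-change. For a set $H$ of words, let $A^t_\kappa(H)$ be the set of words $u$ such that every $(\bar\kappa,t)$-change of $u$ has a $(\kappa,t)$-change in $H$. This set is $\sim_t$-invariant. A word outside it lies in $A^t_{\bar\kappa}(H')$, where $H'$ is the complement of $H$.

\subsection{Winning families}

A {\em $j$-node} is a word all of whose letters have level at most $k(j)$. A {\em family} is a sequence $G=(G_j)$, where $G_j$ is a $\sim_j$-invariant set of $j$-nodes. It is {\em $\kappa$-stable} if for every $j$ and $u\in G_j$:
\begin{itemize}
\item for each $n\leq k(j)$, we have $uz\in G_j$ for $p_n$-almost all $z$;
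\item we have $uz\in A^j_\kappa(G_{j+1})$ for $p_{k(j)}$-almost all $z$.
\end{itemize}

A {\em site} is a pair $(X,j)$, where $X\in W$ and all non-zero values of $X$ exceed $m_j$. In the construction, a node will describe a ball none of whose points has been placed in the copy. A site will describe a ball around a placed point.

Fix for each $j$ an integer $j^+\geq j+2$ with $k(j^+)\geq K(j+1)$. For $r\in I_j$ put $r^*:=r\oplus m_{j+1}\in I_j$. There are finitely many such numbers $r^*$ for each $j$.

At a site $(X,j)$ we define, for each $r\in I_j$, two games $\Gamma(r)$ and $\Gamma^\circ(r)$ between the colours. Let $\lambda$ be the colour which plays first. The rounds are $t=j,\dots,j^+-1$. The current word is initially $X$. In round $t$ the first player makes a $(\lambda,t)$-change of it, and then the second makes a $(\bar\lambda,t)$-change.
\begin{itemize}
\item In $\Gamma^\circ(r)$, every $0$ is replaced at the end by the unowned letter $r^*$.
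\item In $\Gamma(r)$, the first player also replaces $r$ by an $\approx_t$-equivalent number in each round $t>j$. At the end every $0$ is replaced by $(r,\lambda)$, with the final $r$.
\end{itemize}
The outcome is a $j^+$-node. We say that $\kappa$ {\em forces} a set $H$ in a game if $\kappa$, playing first, has a strategy to put the outcome in $H$. We say that $\kappa$ {\em holds} $H$ if the same is true for $\kappa$ playing second. The games have finite length, so either $\kappa$ holds $H$ or $\bar\kappa$ forces its complement. If $\kappa$ forces $H$ in $\Gamma^\circ(r)$, then $\kappa$ also holds $H$ in $\Gamma^\circ(r)$, by making the same moves.

\begin{defin}\label{good}
Fix a colour $\kappa$ and a family $G$. The {\em safe} sites form the largest set of sites such that, for each member $(X,j)$:
\begin{itemize}
\item $\kappa$ holds $G_{j^+}$ in $\Gamma(r)$ for all $r\in I_j$, and $(X,j+1)$ is a member;
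\item for each $n\leq k(j)$, the site $(Xz,j)$ is a member for $p_n$-almost all $z$.
\end{itemize}
Consider the pairs $(u,j)$ which are sites or have $u\in G_j$. The {\em good} ones form the least collection which contains each such pair satisfying one of the following conditions.
\begin{itemize}
\item[(R1)] $u\in G_j$, and $(u',j)$ is good for some $(\kappa,j)$-change $u'$ of $u$.
\item[(R2)] $u\in G_j\cap A^j_\kappa(G_{j+1})$, and $(u,j+1)$ is good.
\item[(R3)] $u\in G_j$, and $(uz,j)$ is good for $q_{K(j)}$-almost all $z$.
\item[(R4)] For some $n\leq k(j)$, the pair $(uz,j)$ is good for $p_n$-almost all $z$.
\item[(R5)] $(u,j)$ is a safe site and $u$ has colour $\kappa$.
\item[(R6)] $(u,j)$ is a site, $\kappa$ holds $G_{j^+}$ in $\Gamma(r)$ for all $r\in I_j$, and $(u,j+1)$ is good.
\item[(R7)] $(u,j)$ is a site, and there is $r\in I_j$ with two properties: $\kappa$ holds $G_{j^+}$ in $\Gamma^\circ(s)$ for all $s\in I_j$ with $s\geq r$; and $\kappa$ forces the set of very good $j^+$-nodes in $\Gamma(r)$ or in $\Gamma^\circ(r)$.
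\end{itemize}
Here a $t$-node $v$ is {\em very good} if $(v',t)$ is good for all $v'\sim_tv$. The family $G$ is {\em $\kappa$-winning} if it is $\kappa$-stable and $(u,j)$ is good whenever $u\in G_j$.
\end{defin}

The rules are monotone. So every good pair has an ordinal rank and is obtained by a rule from pairs of smaller rank. Enlarging $G$ preserves safety and goodness.

The next proof starts from a largest blue family, as does the proof for ultrametric spaces in \cite{DLPS}.

\begin{proposition}\label{win}
For some colour $\kappa$ there is a $\kappa$-winning family $G$ such that $G_{\theta(0)}$ contains the empty word.
\end{proposition}

\begin{proof}
The union $F$ of all blue-winning families is blue-winning. Let $G_j$ consist of the $j$-nodes outside $F_j$. It suffices to show that $G$ is red-winning.

{\bf Claim 1.} $G$ is red-stable.

Let $\hat F_j$ be the set of $j$-nodes $u$ with $uz\in A^j_\blue(F_{j+1})$ for $p_{k(j)}$-almost all $z$. The family $\hat F$ contains $F$. It is blue-stable, since $p_np_{k(j)}=p_{k(j)}$ for $n\leq k(j)$. If $u\in\hat F_j$, then for $p_{k(j)}$-almost all $z$ some $(\blue,j)$-change of $uz$ lies in $F_{j+1}\cap\hat F_j\cap A^j_\blue(F_{j+1})$. By (R2), (R1) and (R4), the pair $(u,j)$ is good for blue and $\hat F$. So $\hat F$ is blue-winning, and $\hat F=F$.

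Therefore a $j$-node $u$ is in $G_j$ if and only if $uz\notin A^j_\blue(F_{j+1})$ for $p_{k(j)}$-almost all $z$. Both conditions of red stability follow. This proves the claim.

Below, notions for red refer to $G$. Let $F'_j$ be the set of $j$-nodes which are not very good for red. Then $F'$ is a family containing $F$, and notions for blue refer to $F'$.

{\bf Claim 2.} Every site is good for red or good for blue.

The nodes outside $F'$ are very good for red. The nodes outside $G$ lie in $F$, so they are very good for blue. Thus if one colour does not hold its family in a game, the other colour forces its very good nodes in that game.

Let $\mathcal Z$ be the set of sites which are good for neither colour, and let $(X,j)\in\mathcal Z$. Suppose that one colour does not hold its family in some $\Gamma^\circ(r)$. Among all such failures, of either colour, choose one with $r^*$ largest. The other colour forces its very good nodes in $\Gamma^\circ(r)$. It therefore holds its family in $\Gamma^\circ(s)$ for all $s\geq r$, and (R7) gives a contradiction. So both colours hold their families in all the games $\Gamma^\circ(r)$. By (R7) again, they do so in all the games $\Gamma(r)$.

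Now (R6) gives $(X,j+1)\in\mathcal Z$. By (R4), for each $n\leq k(j)$ we have $(Xz,j)\in\mathcal Z$ for $p_n$-almost all $z$. Hence the sites in $\mathcal Z$ are safe for both colours. By (R5), $\mathcal Z$ is empty.

{\bf Claim 3.} $F'$ is blue-winning.

Let $N_j$ be the set of $u\in G_j$ such that $(u,j)$ is not good for red. Then $F'_j\setminus F_j$ is the closure of $N_j$ under $\sim_j$. By (R1), $N_j$ is closed under $(\red,j)$-changes. So every word in $F'_j\setminus F_j$ has a $(\blue,j)$-change in $N_j$. By invariance and (R1), it suffices to check stability and goodness for $u\in N_j$.

By Claim 1 and (R4), for each $n\leq k(j)$ we have $uz\in N_j$ for $p_n$-almost all $z$. For $p_{k(j)}$-almost all $z$, every $(\red,j)$-change $v$ of $uz$ lies in $N_j\cap A^j_\red(G_{j+1})$. By (R2), $(v,j+1)$ is then not good for red, so $v\in F'_{j+1}$. Thus $uz\in A^j_\blue(F'_{j+1})$, which proves stability. Finally, by (R3) the site $(uz,j)$ is not good for red, for $q_{K(j)}$-almost all $z$. By Claim 2 it is good for blue. By (R3) so is $(u,j)$.

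Claim 3 gives $F'=F$. So all nodes of $G$ are very good for red, and $G$ is red-winning.
\end{proof}

\subsection{Construction of the copy}

Fix $\kappa$ and $G$ as in Proposition~\ref{win}. The substitutions $\sigma_a$ refer to this $\kappa$.

\begin{defin}
A {\em configuration} consists of a partition of $U$ into {\em parts} and a map $f$ from $U$ to the words of some fixed length. Each part is a $j$-ball for some $j$, called its {\em depth}. Finitely many parts have a distinguished point, their {\em centre}. Writing $f_i(y)$ for the $i$-th letter of $f(y)$, we require the following.
\begin{itemize}
\item[(C1)] Only finitely many depths and finitely many unowned letters occur.
\item[(C2)] For all $i,y,y'$, the values of $f_i(y)$ and $f_i(y')$ form a triangle with $d(y,y')$. If $y,y'$ lie in different parts, of depths $j,j'$, this remains true after any $(\kappa,j)$-change of $f(y)$ and any $(\kappa,j')$-change of $f(y')$.
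\item[(C3)] On a part of depth $j$, each $f_i$ is of one of three kinds. It is constant with value above $m_j$; or it is everywhere owned by $\bar\kappa$ and of level at most $k(j)$; or the part has a centre $c$ and $f_i(y)=\sigma_{d(c,y)}(0)$.
\end{itemize}
A part of depth $j$ is {\em in order} if it has no centre and its words lie in $G_j$, or if it has a centre $c$ and $(f(c),j)$ is safe.
\end{defin}

Letters owned by $\kappa$ are constant on each part. By (C2), on a $t$-ball inside a part the values of a letter of the second kind lie in one $t$-cell. In particular, the words on a part of depth $j$ without centre are $\sim_j$-equivalent.

\begin{lem}\label{split}
Let $P$ be a part of depth $j$ and $x\in P$. In each of the following cases we obtain a new configuration by dividing $P$ as stated and altering $f$ on $P$ only.
\begin{enumerate}
\item Suppose $P$ has no centre and $f(x)\in A^j_\kappa(G_{j+1})$. Then $P$ is divided into $(j+1)$-balls which are in order and have no centre. If $f(x)\in G_{j+1}$, then $f(x)$ is unchanged.
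\item Suppose $x$ is the centre, and $\kappa$ holds $G_{j^+}$ in all the games $\Gamma(r)$ at $(f(x),j)$. Then the $(j+1)$-ball of $x$ becomes a part with centre $x$, on which $f$ is unchanged. The rest of $P$ is divided into $j^+$-balls which are in order and have no centre.
\item Suppose $x$ is the centre and $(f(x),j)$ satisfies {\rm (R7)}. Then $P$ is divided into $j^+$-balls which are in order and have no centre. The new $f(x)$ is $\sim_{j^+}$-equivalent to an outcome of the forcing strategy in {\rm (R7)}.
\end{enumerate}
\end{lem}

\begin{proof}
For every $t>j$, choose a point $y_Q$ in each $t$-ball $Q\subseteq P$. Let $Q_0$ be the $(j+1)$-ball of $x$.

In case 1, for each $(j+1)$-ball $Q$ take a $(\kappa,j)$-change which puts $f(y_Q)$ in $G_{j+1}$, and make it on all of $Q$. If $f(x)\in G_{j+1}$, no change is needed on $Q_0$.

In cases 2 and 3 we assign to $(j+1)$-balls a game at $(f(x),j)$ and a strategy for $\kappa$.
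\begin{itemize}
\item In case 2, a ball $Q\neq Q_0$ gets a strategy holding $G_{j^+}$ in $\Gamma(d(x,y_Q))$.
\item In case 3, with $r$ as in (R7), the ball $Q_0$ gets the forcing strategy. A ball $Q\neq Q_0$ gets a strategy holding $G_{j^+}$ in $\Gamma^\circ(\max\{r,d(x,y_Q)\})$.
\end{itemize}
Each point $y$ of such a ball determines a play. In round $t$, let $Q$ be the $(t+1)$-ball of $y$. The player $\bar\kappa$ gives his letters the values they have in $f(y_Q)$. In case 2 he also sets the parameter $r$ to $d(x,y_Q)$. These moves are legal by (C2) and (C3). The play depends only on the $j^+$-ball of $y$.

Replace the letters of $f(y)$ owned by $\kappa$ by those of the outcome. In case 3, do the same with the letters of the third kind, which thus become constant on the new parts. In case 2 those letters stay, and outside $Q_0$ they are now of the second kind. On each $j^+$-ball $Q$ concerned, the new $f(y_Q)$ is the outcome. So the new parts are in order as claimed, and (C1) and (C3) hold.

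We check (C2), first at a position which was owned by $\kappa$ on $P$. All alterations there are $(\kappa,j)$-changes, so pairs with one point outside $P$ cause no problem. Inside a new part the value is constant and exceeds $m_j$. Let $y,y'\in P$ lie in different new parts, with $d(y,y')\in I_t$. They lie in one $t$-ball, so they were treated alike before round $t$. Hence their values lie in one $t$-cell, also after the further changes allowed in (C2). By \eqref{diam} the values differ by at most $d(y,y')$. Both exceed $m_j\geq d(y,y')$, so we have a triangle.

It remains to check a position of the third kind in case 3. The new value at $y\in P$ is
\[ \rho(y):=\max\{r^*,\ d(x,y)\oplus m_{j+1}\}, \]
except that on $Q_0$ it is some $r(y)\approx_{j+1}r$ if the forced game is $\Gamma(r)$. All these values, also after allowed changes, lie between $d(x,y)$ and $m_j$. By (C2) for the old configuration, the value at $y'\notin P$ is $d(x,y')>m_j$, also after allowed changes. So the pairs with $y\in P$ and $y'\notin P$ still give triangles.

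For $y,y'\in P$ the sum of the values is at least $d(y,y')$, and $\rho$ is $1$-Lipschitz by Lemma~\ref{ineq}. Only differences involving $r(y)$ are left. Let $y\in Q_0$.
\begin{itemize}
\item Suppose $y'\notin Q_0$. If $\rho(y')=r^*$, the difference is at most $m_{j+1}<d(y,y')$. Otherwise $\rho(y')\approx_{j+1}d(y,y')$ and $m_{j+1}<r(y)<\rho(y')$, so again the difference is at most $d(y,y')$.
\item Suppose $y'\in Q_0$ lies in another new part, and $d(y,y')\in I_t$. Since $\kappa$ moves first in this game, the moves of $\kappa$ for $y$ and $y'$ agree up to and including round $t$. So $r(y)\approx_{t+1}r(y')$, also after allowed changes, and the difference is less than $d(y,y')$.
\end{itemize}
This proves (C2).
\end{proof}

\begin{lem}\label{append}
Let $x$ lie in a part $P$ of depth $j$ which has no centre or has centre $x$. Suppose all other parts are in order. Suppose also that $\ell(d(c,x))\leq k(j')$ whenever $c$ is the centre of another part, of depth $j'$. Let $\pi=p_L$ with $L\leq K(j)$, or, if $P$ has no centre, let $\pi=q_L$ with $L=K(j)$. Let $A\in\pi$.

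Then there is a configuration in which $P$ is still a part, $f(x)$ is prolonged by a word in $A$, and all other parts are in order. The other centres and their depths are unchanged, and their words are only prolonged. If $\pi=q_L$, then $x$ becomes the centre of $P$.
\end{lem}

\begin{proof}
Call a configuration {\em $n$-ready} if $\min\{n,\ell(d(x,y))\}\leq k(j')$ for every $y\notin P$, where $j'$ is the depth of the part of $y$. The given configuration is $0$-ready. Parts with a centre satisfy the inequality for every $n$, since by hypothesis $\ell(d(x,y))$ is constant on each of them and at most $k(j')$.

Suppose the configuration is $n$-ready, with $n\leq L$. To {\em append} $z\in S_n$, replace each $f(y)$ by $f(y)\sigma_{d(x,y)}(z)$. We check that this gives a configuration. Consider a letter of $z$ of level $h$, and put $Z:=\{y:\ell(d(x,y))\geq h\}$. Then $P\subseteq Z$. Any other part meeting $Z$, of depth $j'$, has $h\leq k(j')$ and therefore lies inside $Z$. On all these parts the new letter is of the first kind. On the remaining parts it is of the second kind, by Lemma~\ref{g} and readiness. This gives (C3). If $y,y'\in Z$ lie in different parts, of depths $j'\leq j''$, their changed values lie in one $j'$-cell, and $d(y,y')>m_{j'}$. So (C2) follows from Lemma~\ref{g}.

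Now consider the following requirements on $z$:
\begin{itemize}
\item all parts other than $P$ remain in order;
\item if $y\notin P$ lies in a part of depth $j'$ with $k(j')=n<\ell(d(x,y))$, then $f(y)z\in A^{j'}_\kappa(G_{j'+1})$.
\end{itemize}
For each single point they hold for $p_n$-almost all $z$, by \eqref{sub}, stability and safety. Only finitely many of them are distinct. Indeed, there are finitely many centres and depths. The words on the parts of depth $j'$ without centre fall into finitely many $\sim_{j'}$-classes, by (C1). Finally, $\sigma_a(z)=z$ if $\ell(a)>n$; and if $\ell(a)\leq n$, the class of $\sigma_a(z)$ is determined by $z$ and the $j'$-cells of $a,g_0(a),\dots,g_n(a)$. So $p_n$-almost every $z$ meets all the requirements.

If $n<L$, append such a $z$, and divide the parts in the second requirement by Lemma~\ref{split}(1). After at most $\theta(n+1)-\theta(n)$ repetitions the configuration is $(n+1)$-ready. Continuing, we make it $L$-ready. Since $p_n\pi=\pi$, we can also ensure throughout that the word $w$ added so far to $f(x)$ satisfies $wz\in A$ for $\pi$-almost all $z$.

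Finally append a word $z$ such that $wz\in A$ and the other parts remain in order. As above, $\pi$-almost every $z$ will do. If $\pi=q_L$, note that every $y\notin P$ has $\ell(d(x,y))\leq L$, so \eqref{sub} applies. A letter $0$ of $z$ then gives a letter of the third kind on $P$ and of the second kind elsewhere. Its values are the distances to $x$, so (C2) holds for it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part 1 consists of Theorems~\ref{necS} and~\ref{necT}, and part 3 is Proposition~\ref{three}. For part 2, Proposition~\ref{discrete} leaves only the case of this section.

Start with the configuration of empty words on the partition into $\theta(0)$-balls. Before stage $n$, all parts are in order and the centres are $x_0,\dots,x_{n-1}$. Moreover, for each $m<n$ the word $f(x_m)$ begins with a word $X^{(m)}\in W$ of colour $\kappa$.

Put $x:=x_n$. By safety we can apply Lemma~\ref{split}(2) repeatedly, keeping all parts in order, until each centre $c$ lies in a part of depth $j'$ with $k(j')\geq\ell(d(c,x))$. Then the part $P$ of $x$ has no centre. If $j$ is its depth, $(f(x),j)$ is good because $G$ is $\kappa$-winning.

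We now lower the rank of the good pair $(f(x),j)$, where $j$ is always the current depth of the part of $x$. All other parts are kept in order. The step depends on the rule by which the pair was obtained.
\begin{itemize}
\item For (R1), make the change on the whole part of $x$.
\item For (R2), (R6) and (R7), use cases 1, 2 and 3 of Lemma~\ref{split}, respectively.
\item For (R3) and (R4), use Lemma~\ref{append}. Take for $A$ the set of $z$ such that $(f(x)z,j)$ is good of smaller rank.
\end{itemize}
After finitely many steps we reach (R5). Then $x$ is the centre of a part which is in order, and $X^{(n)}:=f(x)$ has colour $\kappa$. This completes stage $n$.

The words of the earlier centres have only been prolonged. So (C2) and Lemma~\ref{D} give $D(X^{(m)},X^{(n)})=d(x_m,x_n)$ for all $m<n$. This is \eqref{goal}, and the images of the words $X^{(n)}$ form a copy of $\U_V$ of colour $\kappa$.
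\end{proof}

\end{document}
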